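\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Flin}{\F_{\mathrm{lin}}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\One}{\mathbf 1}
\newcommand{\sif}{$\sigma$-field}

\begin{document}

\title{Linearizability by counting cells:\\
a short proof of Tsirelson's answer\\ to Feldman's question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsirelson's theorem that every $\sigma$-additive continuous product of
probability spaces is linearizable is proved by counting cells of
finite partitions. Neither a spectral space nor higher chaos spaces
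are used, and no countability or separability is assumed.
\end{abstract}

\section*{Introduction}

In a product of a sequence of probability spaces, the whole \sif\ is
generated by sums of functions of single coordinates. Does this remain
true for a continuous product, which may have no single coordinates?

To state the question, let $\A$ be an algebra of subsets of a nonempty
set $T$, and let $(\F_A)_{A\in\A}$ be sub-\sif s on a probability
space\footnote{All sub-\sif s contain the null sets, and all $L_2$
spaces are real. Every subset of $T$ mentioned below belongs to $\A$.}
such that
\begin{equation}\label{prod}
\F_{A\uplus B}=\F_A\otimes\F_B .
\end{equation}
Here $\uplus$ is a disjoint union, and $\otimes$ is a join of
independent \sif s. When $\A$ is a \sif, the family is called
\emph{$\sigma$-additive} if
\begin{equation}\label{sigma}
A_n\uparrow A\quad\Longrightarrow\quad \bigvee_n\F_{A_n}=\F_A .
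\end{equation}
A \emph{decomposable process} assigns to each $A$ an $\F_A$-measurable
random variable $X_A$, so that $X_{A\uplus B}=X_A+X_B$, and
$X_{A_n}\to X_A$ whenever $A_n\uparrow A$. Feldman
\cite[Problem 1.9]{Fe} asked whether every $\sigma$-additive family
over a standard Borel space is \emph{linearizable}, meaning that its
decomposable processes generate it.

Tsirelson \cite[Theorems 2.12 and 3.2]{Ts99} showed that it is. His
theorem needs only an algebra $\A$ and the condition \eqref{cond}
below, which is weaker than \eqref{sigma}. It also identifies
linearizability with noise stability, a notion adapted from
\cite{BKS}. All of this is proved here, in Theorems \ref{stable} and
\ref{main} and Corollary \ref{feldman}.

The earlier proofs known to me first build a limiting object and study
its structure. In \cite{Ts99} it is the stable \sif, which is
decomposed into chaos spaces, shown to factorize, and then conditioned
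on. The proof for products over the line in \cite[Sect.~6c]{Ts04} has
a short last step, but it rests on spectral measures on compact sets
and on the theorem that finiteness of these sets implies
linearizability. For general Boolean algebras, \cite{Ts11,Ts14} use
the spectral space of a commutative von Neumann algebra and, again, the
chaos spaces. Vidmar \cite{Vi} extends that spectral theory to the
noncommutative case.

The proof below consists of three short lemmas about the number of
cells of a finite partition on which a random variable depends. If no
refinement increases this number, the variable is measurable with
respect to the additive ones (Lemma \ref{rigid}). On the orthogonal
complement, therefore, the number tends to infinity (Lemma
\ref{grow}). This yields disjoint sets whose influences do not tend to
zero (Lemma \ref{mark}), which $\sigma$-additivity forbids. The
background needed is tensor products of Hilbert spaces and convergence
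of monotone families of operators.

Several ingredients are Tsirelson's: the counting operators, the use
of products of additive variables over distinct cells, and the random
choice of cells at many scales with summable probabilities
\cite{Ts99}, as well as the plan of separating a finite count from an
infinite one \cite{Ts04,Ts11}. There are two simplifications. First,
we look at the kernel of the \emph{difference} of two counting
operators, which treats chaos of all orders at once without
constructing it. Second, each scale is chosen so that the count far
exceeds the number of cells of the preceding scale. The pigeonhole
principle then supplies a crowded cell, which replaces the limit point
of a spectral set in \cite{Ts04} and the cell of infinite count in
\cite[Sect.~3c]{Ts11}.

\section{Finite partitions}

A \emph{partition} is a finite partition $\pi$ of $T$ into nonempty
sets of $\A$, called \emph{cells}. We write $\rho\succ\pi$ if $\rho$
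refines $\pi$, equality being allowed. Partitions form a directed set,
and $\lim_\pi$ is the limit along it.\footnote{For a countable $\A$
one may use a refining sequence of partitions whose cells generate
$\A$.}

By \eqref{prod}, $\F_\emptyset$ is trivial, $\F_A$ increases with $A$,
and multiplication of random variables gives an identification
\begin{equation}\label{tensor}
L_2(\F_T)=\bigotimes_{a\in\pi}L_2(\F_a).
\end{equation}
Let $E_A=\Ex(\,\cdot\mid\F_A)$, acting on $L_2(\F_T)$. If $A$ is a
union of cells, then $E_A$ acts as the identity on the factors with
$a\subset A$ and as the expectation on the others. Any two sets are
unions of cells of one partition, so $E_AE_B=E_{A\cap B}$. Hence the
operators
\[
D_B=\One-E_{T\setminus B}
\]
are commuting orthogonal projections, and
\begin{equation}\label{union}
\One-D_{B\cup C}=(\One-D_B)(\One-D_C).
\end{equation}
The number $\|D_BX\|^2$, the squared distance from $X$ to
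$L_2(\F_{T\setminus B})$, is the \emph{influence} of $B$ on $X$.

Diagonalizing the projections $D_a$, $a\in\pi$, gives the orthogonal
decomposition of Hoeffding and Efron--Stein \cite{Ho,ES},
\[
X=\sum_{S\subset\pi}X_S,\qquad
X_S=\prod_{a\in S}D_a\prod_{a\in\pi\setminus S}(\One-D_a)\,X .
\]
If $B$ is a union of cells, say that $S$ \emph{meets} $B$ when some
cell of $S$ lies in $B$. By \eqref{union},
\begin{equation}\label{infl}
\|D_BX\|^2=\sum_{S\text{ meets }B}\|X_S\|^2 .
\end{equation}

Define the counting operator, and the weight of $X$ on counts below
$k$, by
\[
N_\pi=\sum_{a\in\pi}D_a,\qquad
w_\pi(X,k)=\sum_{S\subset\pi,\;|S|<k}\|X_S\|^2 .
\]
Thus $N_\pi X_S=|S|X_S$, and all the $N_\pi$ commute. If $\rho$ is
obtained from $\pi$ by cutting one cell into two parts $B,C$, then
\eqref{union} gives
\begin{equation}\label{cut}
N_\rho-N_\pi=D_B+D_C-D_{B\cup C}=D_BD_C\ge0 .
\end{equation}
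Every refinement is a succession of cuts, so $N_\rho\ge N_\pi$
whenever $\rho\succ\pi$.

\section{Counting, linearizability, stability}

The additive variables form the \emph{first chaos}
\[
H_1=\{Z\in L_2(\F_T):\ Z=E_AZ+E_{T\setminus A}Z\text{ for all }A\}.
\]
Let $\Flin$ be the \sif\ generated by $H_1$. Applying $E_{A\uplus B}$
to the defining equation, we get
\begin{equation}\label{add}
E_{A\uplus B}Z=E_AZ+E_BZ\qquad\text{for }Z\in H_1 ;
\end{equation}
in particular $\Ex Z=0$. Also, for $Z\in L_2(\F_A)$,
\begin{equation}\label{local}
Z=E_BZ+E_{A\setminus B}Z\ \text{ for all }B\subset A
\quad\Longrightarrow\quad Z\in H_1 ,
\end{equation}
because $E_CZ+E_{T\setminus C}Z=E_{A\cap C}Z+E_{A\setminus C}Z$ for
every $C$.

\begin{lemma}\label{rigid}
Let $\pi$ be a partition and $Y\in L_2(\F_T)$. If $N_\rho Y=N_\pi Y$
for all $\rho\succ\pi$, then $Y\in L_2(\Flin)$.
\end{lemma}

\begin{proof}
Fix $a\in\pi$ and write $Y=\sum_iZ_iW_i$, where $(W_i)$ is an
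orthonormal basis of $L_2(\F_{T\setminus a})$ and $Z_i\in L_2(\F_a)$.
Let $a=B\uplus C$. Then $D_BD_CY=0$ by \eqref{cut}; if a part is
empty, this holds because $D_\emptyset=0$. On
$L_2(\F_a)\otimes L_2(\F_{T\setminus a})$ we have
$D_B=(\One-E_C)\otimes\One$ and $D_C=(\One-E_B)\otimes\One$. So for
every $i$,
\[
0=(\One-E_C)(\One-E_B)Z_i=Z_i-E_BZ_i-E_CZ_i+\Ex Z_i .
\]
By \eqref{local}, $Z_i-\Ex Z_i\in H_1$. Thus every $Z_i$ lies in
$L_2(\F_a\cap\Flin)$, and $Y$ is unchanged when the $a$-th factor of
\eqref{tensor} is projected onto this subspace. Applying these
projections for all cells in turn, we get
\[
Y\in\bigotimes_{a\in\pi}L_2(\F_a\cap\Flin)\subset L_2(\Flin).\qedhere
\]
\end{proof}

\begin{lemma}\label{grow}
If $X\in L_2(\F_T)$ is orthogonal to $L_2(\Flin)$, then
$\lim_\pi w_\pi(X,k)=0$ for every $k=0,1,2,\dots$
\end{lemma}

\begin{proof}
Fix $\pi$. For $\rho\succ\pi$ let $Q_\rho$ be the orthogonal
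projection onto the kernel of $N_\rho-N_\pi$. The operators
$N_\rho-N_\pi$ are nonnegative and increase with $\rho$, so their
kernels decrease. Hence $Q_\rho$ converges strongly to the projection
onto the intersection of the kernels. That intersection lies in
$L_2(\Flin)$ by Lemma \ref{rigid}, and so $Q_\rho X\to0$.

On a joint eigenspace of $N_\pi$ and $N_\rho$, their eigenvalues are
integers $i\le j$. If $j<k+1$, then $i<k$ or $i=j$. Summing over the
joint eigenspaces gives
\[
w_\rho(X,k+1)\le w_\pi(X,k)+\|Q_\rho X\|^2 .
\]
Therefore $\limsup_\rho w_\rho(X,k+1)\le w_\pi(X,k)$ for every $\pi$.
Since $w_\pi(X,0)=0$, the lemma follows by induction on $k$.
\end{proof}

This is all that Sect.~3 needs in order to answer Feldman's question.
The rest of the present section recovers the formulation by stability.

The operator $e^{-tN_\pi}=\prod_{a\in\pi}\bigl(\One-(1-e^{-t})D_a\bigr)$
is the average of $E_A$ over a random set $A$ that includes each cell
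independently with probability $e^{-t}$. For $t\ge0$ these commuting
nonnegative contractions decrease under refinement, so the strong
limit
\[
U_t=\lim_\pi e^{-tN_\pi}
\]
exists. Following \cite{Ts99}, call $X$ \emph{stable} if $U_tX\to X$
as $t\downarrow0$, and \emph{sensitive} if $U_tX=0$ for all $t>0$.

\begin{theorem}\label{stable}
A variable $X\in L_2(\F_T)$ is stable if and only if it belongs to
$L_2(\Flin)$, and sensitive if and only if it is orthogonal to
$L_2(\Flin)$. Thus $\Flin$ is the stable \sif\ of \cite{Ts99}.
\end{theorem}

\begin{proof}
For every $k$ we have
$\|e^{-tN_\pi}X\|^2\le w_\pi(X,k)+e^{-2kt}\|X\|^2$. By Lemma
\ref{grow}, every $X$ orthogonal to $L_2(\Flin)$ is sensitive.

Next let $X=f(Z)$, where $Z\in H_1$ and $f$ is $\cos$ or $\sin$. Then
\[
\|D_aX\|\le\|f(Z)-f(E_{T\setminus a}Z)\|\le\|E_aZ\| .
\]
By \eqref{add}, the independent centered variables $E_aZ$, $a\in\pi$,
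have sum $Z$. As $(1-e^{-x})^2\le x$ for $x\ge0$,
\[
\|X-e^{-tN_\pi}X\|^2\le t\,(N_\pi X,X)
=t\sum_{a\in\pi}\|D_aX\|^2\le t\|Z\|^2 .
\]
So $X$ is stable. Such variables span a dense subspace of
$L_2(\Flin)$,\footnote{Let $Y\in L_2(\Flin)$ be orthogonal to all of
them, and let $Z_1,\dots,Z_n\in H_1$. Since $H_1$ is a linear space,
the image of the signed measure $Y\,dP$ under $(Z_1,\dots,Z_n)$ has
zero Fourier transform. Hence $Y\,dP$ vanishes on
$\sigma(Z_1,\dots,Z_n)$. The union of these \sif s is an algebra
generating $\Flin$, so $Y=0$.}
and $\|U_t\|\le1$, so every element of $L_2(\Flin)$ is stable.

The two facts together give $U_tX\to\Ex(X\mid\Flin)$ as
$t\downarrow0$, for every $X$. Both converse implications follow.
\end{proof}

\section{Linearizability and extendibility}

For an increasing sequence $A_1\subset A_2\subset\dots$ in $\A$,
Tsirelson's condition reads\footnote{The two \sif s on the left are
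always independent, so $\vee$ may be replaced by $\otimes$.}
\begin{equation}\label{cond}
\Bigl(\bigvee_n\F_{A_n}\Bigr)\vee
\Bigl(\bigcap_n\F_{T\setminus A_n}\Bigr)=\F_T .
\end{equation}
It makes sense whether or not the union of the sequence belongs to
$\A$.

\begin{theorem}\label{main}
For a family satisfying \eqref{prod}, the following are equivalent:

(a) \eqref{cond} holds for every increasing sequence $(A_n)$;

(b) $\|D_{B_n}X\|\to0$ for every $X\in L_2(\F_T)$ and every sequence
$(B_n)$ of pairwise disjoint sets;\footnote{In the language of
submeasures \cite[\S392]{Fr}, the influence $B\mapsto\|D_BX\|^2$ is
exhaustive.}

(c) $\Flin=\F_T$.
\end{theorem}

By Theorem \ref{stable}, (c) also says that every variable is stable.
The main implication, from (b) to (c), comes from the following lemma.

\begin{lemma}\label{mark}
Let $X\in L_2(\F_T)$ be orthogonal to $L_2(\Flin)$, with $\|X\|=1$.
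Then there are pairwise disjoint sets $B_1,B_2,\dots$ such that
$\|D_{B_n}X\|$ does not tend to $0$.
\end{lemma}

\begin{proof}
Start with $\pi_0=\{T\}$, and use Lemma \ref{grow} to choose
$\pi_n\succ\pi_{n-1}$ with
\begin{equation}\label{scale}
w_{\pi_n}\bigl(X,\,4^n|\pi_{n-1}|\bigr)\le\tfrac12\qquad(n=1,2,\dots).
\end{equation}
At stage $n\ge1$, mark each cell of $\pi_n$ with probability $4^{-n}$.
All marks at all stages are independent; let $\mu$ be their joint law.
Let $M_n$ be the union of the cells marked at stage $n$, and put
\[
B_n=M_n\setminus(M_1\cup\dots\cup M_{n-1}).
\]
These random sets are pairwise disjoint, and $B_n$ is a union of cells
of $\pi_n$.

Fix $S\subset\pi_n$ with $|S|\ge4^n|\pi_{n-1}|$. Some cell
$a\in\pi_{n-1}$ contains at least $4^n$ cells of $S$. For each $k<n$
the set $a$ lies in a single cell of $\pi_k$. Hence $a$ is disjoint
from $M_1\cup\dots\cup M_{n-1}$ with probability at least
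$1-\sum_{k\ge1}4^{-k}=\frac23$. Independently, some cell of $S$ inside
$a$ is marked at stage $n$ with probability at least
$1-(1-4^{-n})^{4^n}\ge1-e^{-1}>\frac12$. When both events occur, $S$
meets $B_n$. So \eqref{infl} and \eqref{scale} give
\[
\int\|D_{B_n}X\|^2\,d\mu
=\sum_{S\subset\pi_n}\|X_S\|^2\,\mu\{S\text{ meets }B_n\}
\ge\frac12\cdot\frac13
\]
for every $n$. The integrands are at most $1$. By bounded convergence,
they cannot tend to $0$ for every outcome of the marking.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) $\Longrightarrow$ (b). Put $A_n=B_1\cup\dots\cup B_n$ and
$\G_n=\F_{A_n}\vee\bigcap_k\F_{T\setminus A_k}$. By \eqref{cond},
$\G_n\uparrow\F_T$. Both $A_n$ and $T\setminus A_{n+1}$ are disjoint
from $B_{n+1}$, so $\G_n\subset\F_{T\setminus B_{n+1}}$. Therefore
\[
\|D_{B_{n+1}}X\|\le\|X-\Ex(X\mid\G_n)\|\to0 .
\]

(b) $\Longrightarrow$ (c). By Lemma \ref{mark}, no unit vector of
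$L_2(\F_T)$ is orthogonal to $L_2(\Flin)$.

(c) $\Longrightarrow$ (a). For $Z\in H_1$, let $n\to\infty$ in
$Z=E_{A_n}Z+E_{T\setminus A_n}Z$. The two terms converge in $L_2$ to
variables measurable with respect to $\bigvee_n\F_{A_n}$ and
$\bigcap_n\F_{T\setminus A_n}$, respectively. So the left side of
\eqref{cond} contains $\Flin=\F_T$.
\end{proof}

\begin{corollary}\label{feldman}
Let $\A$ be a \sif, and let $(\F_A)$ satisfy \eqref{prod} and
\eqref{sigma}. Then each $\F_A$ is generated by the values $X_A$ of
centered, square integrable decomposable processes defined on all of
$\A$. In particular, a nondeterministic decomposable process exists
unless $\F_T$ is trivial.
\end{corollary}

\begin{proof}
If $A_n\uparrow C$, the left side of \eqref{cond} contains
$\F_C\vee\F_{T\setminus C}=\F_T$. By Theorem \ref{main}, $H_1$
generates $\F_T$. The same argument applies to the family
$(\F_B)_{B\subset A}$, with any nonempty $A$ in place of $T$. In view
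of \eqref{local}, it shows that $H_1\cap L_2(\F_A)$ generates $\F_A$.

For $Z\in H_1\cap L_2(\F_A)$, put $X_B=E_BZ$ for all $B\in\A$. This
process is additive by \eqref{add}. If $B_n\uparrow B$, then
$X_{B_n}\to X_B$ almost surely and in $L_2$, by \eqref{sigma} and
martingale convergence. So the process is decomposable, and $X_A=Z$.
\end{proof}

The first sentence of this proof applies also to a family on an
algebra that can be extended to a \sif\ with \eqref{prod} and
\eqref{sigma} satisfied. Hence such an extension is possible only if
$\Flin=\F_T$.

Finally, by Stone's representation, a noise-type Boolean algebra in
the sense of \cite{Ts14} is a family satisfying \eqref{prod}. If it is
complete, then $\bigvee_n\F_{A_n}$ has a complement in it, contained
in every $\F_{T\setminus A_n}$, and \eqref{cond} follows. So Theorem
\ref{main} also gives Theorem 1.4 of \cite{Ts14} and the equivalence
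of (a) and (c) in Theorem 1.5 of that paper, without separability of
$L_2$.

\appendix
\section{Appendix: An unbounded count}

The standard nonlinearizable example (see \cite[Sect.~1.2]{Ts14},
where it is traced to Vershik) shows the conclusions of Lemmas
\ref{grow} and \ref{mark} explicitly. Let $\A$ consist of the finite
and cofinite subsets of $\{1,2,\dots\}$, and let $\xi_1,\xi_2,\dots$
be independent symmetric signs. The formulas
\[
\F_{\{n\}}=\sigma(\xi_n\xi_{n+1}),\qquad
\F_{\{n,n+1,\dots\}}=\sigma(\xi_n,\xi_{n+1},\dots)
\]
determine a family satisfying \eqref{prod}. Let $\pi_m$ have the cells
$\{1\},\dots,\{m-1\}$ and $\{m,m+1,\dots\}$. The identity
\[
\xi_1=(\xi_1\xi_2)(\xi_2\xi_3)\cdots(\xi_{m-1}\xi_m)\,\xi_m
\]
expresses $\xi_1$ as a product of centered variables, one from each
cell. Hence $N_{\pi_m}\xi_1=m\,\xi_1$, and $\xi_1$ is sensitive. Also
$D_{\{n\}}\xi_1=\xi_1$ for every $n$, so condition (b) of Theorem
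\ref{main} fails for $B_n=\{n\}$.

\end{document}
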